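# Large Black Hole Lattices: Horizons, Curvature and Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** A black hole lattice is a time-symmetric vacuum initial data set with $N$ black holes on a 3-sphere. Numerical examples suggest that its black holes are distinct and nearly round, and that random configurations show less back reaction than regular ones. We prove sharp versions of these statements. The main result is a gap theorem. If the punctures are evenly spread, and no two come within a fixed number of Schwarzschild radii, then every closed minimal surface is either one of the $N$ horizons or asymptotically at least as large as the equator of the Friedmann universe. For random punctures this fails with a probability of order exactly $1/N$. A typical horizon deviates from roundness at order $N^{-2}$, and from saturating the Penrose inequality at order $N^{-4}$, with explicit limit laws. Between the black holes the sectional curvature tends to a Cauchy distribution with negative median. The relative mass deficit has mean $1/N$, and no configuration has a deficit above $1.265\,N^{-2/3}$.

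## 1 Introduction

Misner [1], and Brill and Lindquist [2], showed long ago how to write down exact initial data for any number of black holes at rest. Half a century later these data became a testing ground for the averaging problem in cosmology [3, 4]. Korzyński [5] proved that, as the black holes grow numerous and evenly spread, the metric away from them approaches that of a closed Friedmann universe, and the sum of their masses approaches the Friedmann mass.

Bengtsson and Galstyan [6] went on to examine the curvature, in examples with up to 600 black holes. They found that the asymptotic regions are very nearly Schwarzschild, that the region between them is far from round, and that random positions reduce the back reaction somewhat. From 100 samples with $N=120$ they also suggested that a typical configuration contains as many black holes as punctures. Our purpose is to find the laws behind these observations, and to prove them.

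The counting problem is the hardest, because a minimal surface might surround any subset of the punctures. For asymptotically flat data, common horizons have been excluded by Chruściel and Mazzeo [7] when the positions are fixed and the masses are small, and by Sormani and Stavrov Allen [8] when the total mass is small compared with the separations. In a lattice the total mass is comparable to the size of the universe, while the separations tend to zero. Benko and Stavrov Allen [9] do treat a continuum limit, and prove existence and uniqueness of a minimal surface near each puncture, but this local result does not exclude surfaces around several of them. Shared horizons have been studied numerically [10], and analytically when a fixed number of punctures collide [11]. We will determine all minimal surfaces below the cosmological scale, with no assumption on their genus or stability.

Section 2 collects the formulas we need. Section 3 deals with the back reaction, and section 4 with the geometry of a single end. The gap theorem and its consequence for random configurations are in section 5. Section 6 gives the limit laws for the curvature, and section 7 lists what remains open. Other irregular lattices are studied in [12], and the subject is reviewed in [13].

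## 2 The initial data

Let $\hat g$ be the metric of the unit sphere $S^3\subset\mathbb R^4$, and $\sigma$ its volume measure normalized to one. Distances $|x-p|$ are measured in $\mathbb R^4$. If $x$ is distributed according to $\sigma$, then $s=|x-p|$ has the density $\frac2\pi s^2\sqrt{1-s^2/4}$. Hence

$$\sigma\{|x-p|\le s\}\le\frac{2s^3}{3\pi},\qquad \int\frac{d\sigma}{|x-p|}=\frac{8}{3\pi},\qquad \int\frac{d\sigma}{|x-p|^2}=1, \tag{1}$$

and the first bound is asymptotically exact for small $s$. The function $G(x,p)=3\pi/(8|x-p|)$ is the kernel, with respect to $\sigma$, of the operator $\frac34(-\Delta+\frac34)^{-1}$. Its eigenvalues are

$$\lambda_n=\frac{3}{(2n+1)(2n+3)},\qquad n\ge 0,\quad\text{with multiplicity }(n+1)^2. \tag{2}$$

Given $N\ge3$ distinct punctures $p_i$, the lattice is the scalar flat metric

$$g=\omega^4\hat g,\qquad \omega(x)=\sum_{i=1}^N\frac{a}{|x-p_i|},\qquad a=\frac{3\pi}{8N}. \tag{3}$$

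As in [5, 6] the scale is chosen so that $\omega$ has mean one. The comparison is then with a Friedmann universe of unit radius, whose mass is $M_{\rm Fr}=3\pi/4$. The end at $p_i$ has the ADM mass

$$M_i=2a\omega_i,\qquad \omega_i=\sum_{j\ne i}\frac{a}{|p_i-p_j|}\ \ge\ \frac{(N-1)a}{2}\ >\ \frac14 . \tag{4}$$

The Ricci tensor of $g$ is trace-free, and the conformal transformation law gives

$$\mathrm{Ric}=\frac{T_N}{\omega}+\frac{2}{\omega^2}\left(3\,d\omega\otimes d\omega-|d\omega|^2\hat g\right),\qquad T_N=-2a\sum_j\frac{1-d_j^2/4}{d_j^3}\,(3e_j\otimes e_j-\hat g). \tag{5}$$

Here $d_j=|x-p_j|$, the unit tangent vector $e_j$ points towards $p_j$, and $T_N$ is $-2$ times the trace-free Hessian of $\omega$.

By a *minimal surface* we always mean a smooth, closed, connected, embedded surface that is minimal for $g$. Its mean curvature with respect to $\hat g$ and a unit normal $n$ is

$$\hat H=-4\,\partial_n\log\omega . \tag{6}$$

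In a *random configuration* the $p_i$ are independent with law $\sigma$. Brackets $\langle\cdot\rangle$ denote averages over the unit 2-sphere. The positive constants $c$ and $C$ may change from line to line, but never depend on $N$.

## 3 Regular and random masses

The back reaction is measured by the deviation from one of $Q=\sum_iM_i/M_{\rm Fr}$. For the moment we allow unequal coefficients, so that $\omega=\sum_i w_iG(\cdot,p_i)$ with $w_i>0$ and $\sum_i w_i=1$. Then

$$Q=\sum_{i\ne j}w_iw_jG(p_i,p_j). \tag{7}$$

A close pair makes $Q$ arbitrarily large, which is why Korzyński's two-sided estimate [5] involves the separation of the punctures as well as their discrepancy. The deficit can be bounded without either.

**Theorem 1.** *For all positions and all weights,*

$$1-Q\le\frac95\left(\frac{3\pi}{16}\right)^{2/3}\sum_iw_i^{5/3}. \tag{8}$$

*In particular $1-Q<1.265\,N^{-2/3}$ for equal weights.*

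The proof adapts the smearing argument of Lieb and Narnhofer [14], which Beltrán and Lizarte [15] have applied to the ordinary Laplacian on spheres. Define $s_i^3=3\pi w_i/16$ and $c_i=\sqrt{1-s_i^2}$. Write $|x-p_i|=2\sin\alpha$, and let $D_i$ be the cap $\sin\alpha\le s_i$. The potential of this cap is

$$U_i(x)=\int_{D_i}G(x,y)\,d\sigma(y)=\begin{cases}1-c_i^3/\cos\alpha&\text{in }D_i,\\ s_i^3/\sin\alpha=w_iG(x,p_i)&\text{outside }D_i.\end{cases}$$

Indeed the right hand side is $C^1$ and solves $(-\Delta+\frac34)U=\frac34 1_{D_i}$. By the Cauchy–Schwarz inequality,

$$\frac{s_i^3}{\sin\alpha}+\frac{c_i^3}{\cos\alpha}\ge\frac{1}{s_i\sin\alpha+c_i\cos\alpha}\ge1,$$

so $U_i\le w_iG(\cdot,p_i)$ everywhere. Using this twice, we find for $i\neq j$ that

$$\int_{D_j}U_i\,d\sigma\le w_iU_j(p_i)\le w_iw_jG(p_i,p_j).$$

The caps are allowed to overlap. In the variable $t=\sin\alpha$ we have $d\sigma=\frac{16}{\pi}t^2\sqrt{1-t^2}\,dt$, which gives $\int_{D_i}U_i\,d\sigma=\sigma(D_i)-w_ic_i^3$.

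Now put $F=\sum_i1_{D_i}$. By (2), $\iint G(x,y)F(x)F(y)\ge(\int F)^2\ge2\int F-1$. Removing the diagonal terms leaves

$$Q\ge\sum_i\left(\sigma(D_i)+w_ic_i^3\right)-1 .$$

From $\sqrt{1-t^2}\ge1-t^2/2-t^4/2$ we get $\sigma(D_i)\ge w_i(1-\frac3{10}s_i^2-\frac3{14}s_i^4)$. The binomial series gives $c_i^3\ge1-\frac32s_i^2+\frac38s_i^4$. Since $\frac38>\frac3{14}$, we obtain $Q\ge1-\frac95\sum_i w_is_i^2$. This is (8). ∎

The exponent $2/3$ is optimal, as is known from the theory of Riesz energies [16]. The point of (8) is its constant, and its validity for every $N$. The Platonic configuration with $N=120$ has $1-Q=0.05154=1.254\,N^{-2/3}$, so the constant cannot be lowered by as much as one per cent. For $N=600$ the theorem gives $Q>0.982$. The value $0.974$ reported in [6] for that Platonic configuration must therefore be in error.

From now on the weights are equal.

**Theorem 2.** *For random configurations,*

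$$\mathbb E\,Q=1-\frac1N,\qquad \operatorname{Var}Q=\frac{2(N-1)}{N^3}\left(\frac{9\pi^2}{64}-1\right). \tag{9}$$

*Moreover $N(1-Q)$ converges in law to $1-\sum_{n\ge1}\lambda_n\left(X_n-(n+1)^2\right)$, where the $X_n$ are independent chi-squared variables with $(n+1)^2$ degrees of freedom.*

To see this, write $Q=1-1/N+2N^{-2}\sum_{i<j}(G(p_i,p_j)-1)$. The kernel $G-1$ has mean zero in each argument separately, so the terms are uncorrelated. By (1) each has variance $9\pi^2/64-1$, and (9) follows. For any square integrable symmetric kernel with this mean zero property, $N$ times its average over pairs converges in law to $\sum\lambda(Z^2-1)$, with one independent standard Gaussian $Z$ for each eigenvalue $\lambda$ [17, §5.5.2]. Inserting (2) completes the proof. ∎

The five averages found by sampling in [6] agree with $1-1/N$. The regular configurations with $N=5$, $8$ and $120$ sit at the opposite extreme, since by the theorem of Cohn and Kumar [18] they minimize (7). For large $N$ the random deficit is smaller than the extremal one by a factor of order $N^{1/3}$.

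## 4 What does an end look like?

Fix a puncture $p_i$, and write $M=M_i$ and $d_j=|p_i-p_j|$. The inversion

$$z=\frac{x-p_i}{|x-p_i|^2}+\frac{p_i}{2}$$

maps $S^3\setminus\{p_i\}$ onto the tangent space at $p_i$. It sends the other punctures to $z_j=e_j\sqrt{1-d_j^2/4}\,/d_j$. Put

$$\mu_j=\frac{a}{\omega_id_j},\qquad \bar z=\sum_{j\ne i}\mu_jz_j,\qquad y=\frac{a}{\omega_i}(z-\bar z).$$

Using $\hat g=|x-p_i|^4dz^2$ and $|z-z_j|=|x-p_j|/(d_j|x-p_i|)$, we obtain the exact expression

$$g=\frac{M^2}{4}\Big(1+\sum_{j\ne i}\frac{\mu_j}{|y-y_j|}\Big)^4dy^2,\qquad \sum_j\mu_j=1,\qquad\sum_j\mu_jy_j=0 .$$

Write $y=rn$ with $|n|=1$. For $r>\max|y_j|$ the bracket equals $1+1/r+u$, where

$$u=\sum_{l\ge2}\frac{u_l(n)}{r^{l+1}},\qquad u_l(n)=\sum_j\mu_j|y_j|^lP_l\!\left(n\cdot y_j/|y_j|\right). \tag{10}$$

If $u$ were zero this would be Schwarzschild, with its horizon at $r=1$. We measure the difference by $\epsilon=\max_{r=1/4}|u|$. Note that (4) gives

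$$\max_j|y_j|\le 8a/\min_jd_j. \tag{11}$$

The quadrupole has a simple meaning. Let $\omega'$ and $g'$ be obtained by deleting the $i$th term of (3). At $p_i$ we then have $\omega'=\omega_i$ and $\bar z=\nabla\omega'/\omega'$. Comparing with (5), we find

$$\sum_j\mu_j\left(3(z_j-\bar z)\otimes(z_j-\bar z)-|z_j-\bar z|^2\hat g\right)=-\tfrac12\,\mathrm{Ric}(g')\big|_{p_i}.$$

Let $E$ be the matrix of $\mathrm{Ric}(g')$ at $p_i$ in a $g'$-orthonormal frame. Then, without approximation,

$$u_2(n)=-\frac{M^2}{16}E(n,n). \tag{12}$$

Thus the leading distortion of a black hole is fixed by the curvature that would be present in its absence.

**Theorem 3.** *For every $r_0\in(0,\frac12]$ there is an $\eta>0$, independent of $N$, such that the following holds when $\max|y_j|\le\eta$. There is a minimal sphere $\Sigma_i$ given by $r=e^{h(n)}$, with $h=O(\epsilon)$. No minimal surface enters the region $r>e^{h(n)}$, and $\Sigma_i$ is the only one contained in $r\ge r_0$. Its Gaussian curvature $K$ and its area $A$ obey*

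$$4M^2K=1+\sum_{l\ge2}(l-1)(l+2)\,u_l+O(\epsilon^2), \tag{13}$$

$$\frac{A}{16\pi M^2}=1-\sum_{l\ge2}\frac{(l-1)(l+2)}{2(l^2+l+1)}\langle u_l^2\rangle+O(\epsilon^3). \tag{14}$$

*The constants in the error terms are absolute.*

Existence and local uniqueness of this kind are due to Benko and Stavrov Allen [9], who also argue by perturbation and foliation. Second order expansions of the Penrose inequality appear for other data in [19]. We give a short proof of the form that we need.

Take $\eta\le r_0/4$, so that $\epsilon\le C\eta^2$. With $r=e^t$ the metric becomes

$$g=\frac{M^2}{4}\Phi^4(dt^2+d\Omega^2),\qquad \Phi=2\cosh\frac t2+v,\qquad v=\sum_{l\ge2}u_l\,e^{-(l+1/2)t}.$$

Since $u$ is harmonic and has no terms with $l<2$, the function $v$ and each of its derivatives are $O(\epsilon e^{-5t/2})$ for $r\ge\frac12$. For $r\ge r_0$ they are $O(\eta^2e^{-5t/2})$, with constants depending on $r_0$.

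The outward mean curvature of a graph $t=h(n)$ is a positive multiple of

$$\mathcal H[h]=-\operatorname{div}\frac{\nabla h}{\sqrt{1+|\nabla h|^2}}+\frac{4\,(\partial_t\log\Phi-\nabla h\cdot\nabla\log\Phi)}{\sqrt{1+|\nabla h|^2}},$$

where $\nabla$ acts on $S^2$. Its linearization at $h=v=0$ is $(1-\Delta)h+2\partial_tv$. Since $1-\Delta$ is invertible, the implicit function theorem in $C^{4,1/2}(S^2)$ gives a solution of $\mathcal H[h]=0$ with

$$h=\sum_{l\ge2}\frac{2l+1}{l^2+l+1}\,u_l+O(\epsilon^2). \tag{15}$$

Next consider the translated graphs $t=h+s$. The divergence term does not depend on $s$, so at points with $r\geq r_0$

$$\sqrt{1+|\nabla h|^2}\;\partial_s\mathcal H[h+s]=\cosh^{-2}(t/2)+O(\eta^2e^{-3t}).$$

This is positive if $\eta$ is small, and then the mean curvature of each translate has the sign of $s$. By the maximum principle, $t-h$ cannot have a positive maximum on a minimal surface. Nor can it have a negative minimum if the surface lies in $r\ge r_0$. This proves the statements about location and uniqueness.

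The metric induced on $\Sigma_i$ is $4M^2[(1+2v)d\Omega^2+O(\epsilon^2)]$ in $C^2$, with $v$ evaluated at $t=0$. Hence $4M^2K=1-(\Delta+2)v+O(\epsilon^2)$, which is (13). Expanding the area element one order further,

$$\frac{A}{16\pi M^2}=\Big\langle1+2v+\tfrac32v^2+2h\,\partial_tv+\tfrac12h^2+\tfrac12|\nabla h|^2\Big\rangle+O(\epsilon^3).$$

Here $\langle v\rangle=0$. By (15) the coefficient of $\langle u_l^2\rangle$ is $\frac32-\frac{(2l+1)^2}{2(l^2+l+1)}$, which gives (14). ∎

We call $\Sigma_i$ the horizon of $p_i$. It separates $p_i$ from all other punctures. Two horizons are disjoint, since neither enters the end beyond the other, and the strong maximum principle forbids them to touch.

The roundness test of [6] can be read off from (13). By the Gauss equation, $M^4R_{ab}R^{ab}=\frac32M^4K^2+O(\epsilon^2)$ on $\Sigma_i$. In Schwarzschild this quantity has a nondegenerate radial maximum at the horizon, so passing to the radial maximum changes it only by $O(\epsilon^2)$. Therefore

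$$\tfrac{32}{3}M^4(R_{ab}R^{ab})_{\max}=1+2\sum_{l\ge2}(l-1)(l+2)\,u_l+O(\epsilon^2).$$

For the Platonic configuration with $N=8$ the first nonvanishing term is

$$36u_4=\frac{315\sqrt2}{(1+6\sqrt2)^5}\left(n_1^4+n_2^4+n_3^4-\tfrac35\right).$$

Keeping only this term gives $1.0023$ in the direction $(1,0,0)$ and $0.9994$ in the direction $(1,1,0)$. These match the two extremes reported in [6]. The direction $(1,1,1)$ gives $0.9985$, which indicates that the lower value, offered there as a guess, is not the true minimum. We have not bounded the remainder for this particular $N$.

## 5 How many black holes are there?

We measure how evenly the punctures are spread by the Wasserstein distance

$$W=\sup_{\mathrm{Lip}\,f\le1}\Big|\frac1N\sum_if(p_i)-\int f\,d\sigma\Big| .$$

Let $\rho_i=|x-p_i|$ and $\rho=\min_i\rho_i$. Testing with $f=\rho$ and using (1) shows that $W\ge cN^{-1/3}$, so small $W$ forces large $N$. We also impose two conditions that limit clustering:

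$$\#\{i:\rho_i(x)\le s\}\le k\,(1+Ns^{5/2})\quad\text{for all }x\in S^3,\ s>0, \tag{16}$$

$$|p_i-p_j|\ge\Lambda a\quad\text{for all } i\ne j. \tag{17}$$

The second allows separations of order $1/N$, far below the mean spacing $N^{-1/3}$.

**Theorem 4.** *For every $k\geq 1$ there are constants $\Lambda$, $W_0$ and $C$ with the following property. Suppose that (16) and (17) hold and that $W\le W_0$. Then the $N$ horizons exist, and each has area at most $CN^{-2}$. Every other minimal surface $S$ has*

$$\mathrm{Area}_g(S)\ge4\pi-CW^{1/7}, \tag{18}$$

*and is not contained in any $\hat g$-geodesic ball of radius $\pi/2-CW^{1/7}$.*

Large round spheres cannot serve as barriers here, because they pass close to many punctures and their mean curvature changes sign there. Instead we show that a minimal surface cannot keep much of its area near the punctures. In an integrated sense it is then almost minimal for the round metric.

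Throughout the proof, constants depend only on $k$. We set

$$\gamma=W^{1/7},\qquad\delta=N^{-2/5}.$$

By (16), a ball of radius $2\delta$ contains at most $7k$ punctures. Let $\theta$ be a smooth nondecreasing function with $\theta=0$ on $(-\infty,1]$, $\theta=1$ on $[2,\infty)$, and $\theta'\le2$.

**The conformal factor.** We first show that

$$1-C\gamma\le\omega\le1+C\Big(\gamma+\frac a\rho\Big),\qquad|\nabla\omega|\le C\Big(\gamma+\frac a{\rho^2}\Big). \tag{19}$$

Put $R=W^{2/7}$, and split off from $\omega$ the smooth part $\sum_i a\,\theta(\rho_i/R)/\rho_i$. If the punctures are replaced by the measure $\sigma$, this part becomes a constant equal to $1+O(R^2)$. By the definition of $W$, the replacement changes its value by $O(WR^{-2})$ and its gradient by $O(WR^{-3})$. All these errors are $O(\gamma)$.

The remainder is nonnegative and involves only punctures with $\rho_i\le2R$. Each contributes at most $a/\rho_i$ to the value and $Ca/\rho_i^2$ to the gradient. Those with $\rho_i\le\delta$ are bounded in number, and give the terms containing $\rho$ in (19). A shell $s<\rho_i\le2s$ with $s\ge\delta$ holds at most $7kNs^{5/2}$ punctures, and so contributes $O(s^{1/2})$. Summing over dyadic shells gives $O(R^{1/2})=O(\gamma)$, and (19) follows.

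Deleting one or two terms from (3) changes the smooth part by $O(aR^{-2})=O(\gamma)$ in $C^1$. So (19) still holds after such a deletion, with $\rho$ the distance to the nearest remaining puncture. In particular $\omega_i\le C$ when $\Lambda\ge1$, and hence $M_i\le C/N$.

Now let $S$ be a minimal surface. We regard it as a surface in $\mathbb R^4$, with the Euclidean area element. Its mean curvature vector is $\mathbf H=-2x-\hat Hn$. By (6) and (19),

$$|\hat H|\le C\Big(\gamma+\frac a{\rho^2}\Big),\qquad|\mathbf H|\le C\Big(1+\frac a{\rho^2}\Big). \tag{20}$$

For every smooth vector field $Y$ on $\mathbb R^4$, the first variation formula [20] reads

$$\int_S\operatorname{div}_SY=-\int_S\mathbf H\cdot Y. \tag{21}$$

**Little area lies near the punctures.** Let $b=La$. We will choose first $L\geq 1$ large, then $\Lambda>8L$ large, and finally $W_0$ small, in particular so small that $4b<\delta$. The balls $\rho_i\le4b$ are then disjoint. Let $S'=S\cap\{\rho>2b\}$, and let $A'$ be its Euclidean area. We claim that

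$$\int_{S'}\frac a{\rho^2}\le C\gamma A'. \tag{22}$$

To prove this we use (21) with

$$Y=\sum_if(\rho_i)\,\frac{x-p_i}{\rho_i}\prod_{j\ne i}\chi_j,\qquad f(s)=\theta\Big(\frac sb\Big)\Big(1-\theta\Big(\frac s\delta\Big)\Big)s^{-3/4},\qquad\chi_j=\theta\Big(\frac{\rho_j}{2b}\Big).$$

The cut-offs are arranged so that, moving away from a puncture, its own term is fully switched on before any other term begins.

Consider one radial field $f(s)e$, where $s=\rho_i$ and $e=(x-p_i)/s$. If $e^\top$ is the component of $e$ tangent to $S$, then

$$\operatorname{div}_S(fe)=f'|e^\top|^2+\frac fs\left(2-|e^\top|^2\right)\ge\frac{f}{4s}-2\delta^{-7/4}\,1_{\{\delta\le s\le2\delta\}} .$$

We used $f'\ge-3f/(4s)-2\delta^{-7/4}1_{\{\delta\le s\le 2\delta\}}$. For the nearest puncture the product of the $\chi_j$ equals one. For any other puncture it vanishes outside $S'$. So the terms of $\operatorname{div}_SY$ in which no $\chi_j$ is differentiated add up to at least $f(\rho)/(4\rho)-14k\delta^{-7/4}1_{S'}$.

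The derivative of $\chi_j$ is supported in $2b\le\rho_j\le4b$, and has size at most $1/b$. There all other punctures are at least $\Lambda a/2$ away, so the terms containing this derivative are bounded by $7kb^{-1}(\Lambda a/2)^{-3/4}$. In the same region $f(\rho)/\rho\ge(4b)^{-7/4}$. If $\Lambda/L$ is large enough, we conclude that

$$\operatorname{div}_SY\ge\frac3{16}\frac{f(\rho)}{\rho}-14k\,\delta^{-7/4}\,1_{S'} .$$

On the other hand $|Y|\le7kf(\rho)$, because $f$ is nonincreasing beyond $2b$ and only one term survives where $\rho\le2b$. Also $Y=0$ where $\rho\ge2\delta$ or $\rho\le b$. Hence (20) gives

$$|\mathbf H\cdot Y|\le C\Big(\delta+\frac1L\Big)\frac{f(\rho)}{\rho}\le\frac1{16}\frac{f(\rho)}{\rho},$$

once $L$ is large and $W_0$ is small. Now (21) yields $\int_Sf(\rho)/\rho\le C\delta^{-7/4}A'$.

On $S'$ we have $\rho^{-7/4}\le f(\rho)/\rho+\delta^{-7/4}$ and $a/\rho^2\le a^{3/4}\rho^{-7/4}$. The left hand side of (22) is therefore at most $Ca^{3/4}\delta^{-7/4}A'\le CN^{-1/20}A'$. Since $\gamma\ge cN^{-1/21}$, the claim follows.

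**Small surfaces.** Suppose that $S'$ is empty. Being connected, $S$ then lies in a single ball $\rho_i\le2b$. In the coordinates of section 4 we have $|z|\ge1/(3b)$ in this ball, while $|\bar z|\le1/(\Lambda a)\le1/(8b)$. Thus $S$ lies in $r\ge1/(5L\omega_i)\ge r_0$, where $r_0\in(0,\frac12]$ depends only on $k$. Take $\Lambda\ge8/\eta(r_0)$. By (11), Theorem 3 applies to every puncture. All the horizons exist, their areas are $O(N^{-2})$ by (14), and $S=\Sigma_i$.

**Large surfaces.** Otherwise $A'>0$. Let $\chi=\prod_j\chi_j$. On $S$ this function vanishes outside $S'$, and it equals one where $\rho\ge4b$. On $S'$ both $|\nabla\chi|$ and $1-\chi^{3/2}$ are at most $Ca/\rho^2$. So (20) and (22) give

$$\int_S\left(|\nabla\chi|+\chi|\hat H|\right)\le C\gamma A',\qquad\int_S\chi^{3/2}\ge(1-C\gamma)A'. \tag{23}$$

We now use Brendle's sharp Sobolev inequality [21, Corollary 2]. For a compact hypersurface $X\subset\mathbb R^4$ with boundary, and a positive smooth function $\phi$ on it, this states that

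$$\int_X\sqrt{|\nabla\phi|^2+\phi^2H_X^2}+\int_{\partial X}\phi\ \ge\ 3\Big(\frac{4\pi}3\Big)^{1/3}\Big(\int_X\phi^{3/2}\Big)^{2/3}.$$

Take for $X$ the truncated cone $\{sx:x\in S,\ s_0\le s\le1\}$, whose mean curvature is $\hat H/s$. Take $\phi(sx)=\chi(x)+s_0$, and let $s_0\to0$. The result is

$$\frac12\int_S\left(|\nabla\chi|+\chi|\hat H|\right)+\int_S\chi\ \ge\ (4\pi)^{1/3}\Big(\int_S\chi^{3/2}\Big)^{2/3}.$$

Together with (23) and $\int_S\chi\le A'$, this gives $A'\ge4\pi-C\gamma$. Since $\omega\ge1-C\gamma$, we obtain (18).

Finally, apply (21) to $Y=\chi e$ for a constant unit vector $e$. By (23), $|\int_S\chi\,x\cdot e|\le C\gamma\int_S\chi$. So $S$ contains a point with $x\cdot e\le C\gamma$. As $e$ is arbitrary, the last assertion of the theorem follows. ∎

The numbers $4\pi$ and $\pi/2$ are optimal. Take mirror symmetric configurations with $W\to0$, with spacing at least $cN^{-1/3}$, and with no puncture on the mirror. They satisfy the hypotheses for large $N$. The mirror is a totally geodesic equator, and by (19) its area tends to $4\pi$.

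We can now answer the question in the section title for random configurations.

**Theorem 5.** *There are constants $C_0$, $c$ and $C$ such that the following holds for large $N$. Let $\mathcal E_N$ be the event that the minimal surfaces of area below $4\pi-C_0N^{-1/21}$ are exactly $N$ spheres, one for each puncture, separating it from all the others. Then*

$$\frac cN\le1-\mathbb P(\mathcal E_N)\le\frac CN. \tag{24}$$

For the upper bound we check the hypotheses of Theorem 4. For each radius $s=2^m\delta\le4$ with $m\ge0$, cover $S^3$ by $Cs^{-3}$ balls of radius $s$. This uses $O(N^{6/5})$ balls in all. By (1), the concentric ball of radius $2s$ contains on average at most $2Ns^3$ punctures. By Chernoff's bound, it contains more than $J=24Ns^{5/2}$ with probability at most $(2es^{1/2}/24)^J$. This is at most $N^{-4}$ if $s\le N^{-1/3}$, and at most $2^{-N^{1/6}}$ otherwise. Every ball of radius $s$ lies in one of the doubled balls. So (16) holds with $k=136$, except with probability $O(N^{-2})$.

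In three dimensions $\mathbb EW\le CN^{-1/3}$ [22]. Moving one puncture changes $W$ by at most $2/N$, so the bounded differences inequality [23] gives $\mathbb P(W>\mathbb EW+t)\le e^{-Nt^2/2}$. Thus $W\le CN^{-1/3}$, again except with probability $O(N^{-2})$. Finally, by (1), condition (17) fails with probability at most $CN^2a^3\le C/N$.

For the lower bound fix a small $\tau>0$. The events $|p_i-p_j|\le\tau a$ are pairwise independent, and their probabilities have a sum $P$ of order $1/N$. At least one of them occurs with probability at least $P-P^2/2$. The probability that such a pair has a third puncture within $N^{-1/2}$ is $O(N^{-3/2})$. So with probability at least $c/N$ there is an isolated close pair $p_i,p_j$, while (16) and $W\le CN^{-1/3}$ also hold.

The proof of (19) did not use (17), so we may apply it with this pair deleted. Use normal coordinates $a\xi$ centred at $p_i$. On the shell $1\le|\xi|\le4$, the metric $g/a^2$ differs by $o(1)$ in $C^1$ from

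$$\Big(1+\frac1{|\xi|}+\frac1{|\xi-\xi_0|}\Big)^4d\xi^2,\qquad|\xi_0|\le2\tau.$$

For $\xi_0=0$ this is Schwarzschild with its horizon at $|\xi|=2$. For small $\tau$ and large $N$, the boundary of the shell is therefore strictly mean convex. Minimizing area among surfaces that separate the two boundary spheres gives a smooth embedded minimal surface in the interior [20]. One of its components has area $O(a^2)$ and separates the pair from the remaining punctures. Hence $\mathcal E_N$ fails. ∎

The last argument also shows that the separation scale in (17) is the right one.

## 6 Local curvature

At a fixed point of a random configuration the nearest puncture is about $N^{-1/3}$ away, so its contribution to (5) is of order one. The curvature therefore remains random in the limit. Heavy-tailed laws for sums of inverse cubes are classical in the theory of dipolar line broadening [24], and occur for Newtonian tidal fields [25]. We use the same characteristic function method.

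**Theorem 6.** *For random configurations and fixed $x$, the Ricci tensor at $x$, in a $g$-orthonormal frame obtained by rescaling a fixed round one, converges in law to a symmetric trace-free matrix $T$. For symmetric trace-free $B$,*

$$\mathbb E\,e^{i\operatorname{tr}BT}=\exp\Big(-\frac\pi4\langle|q|\rangle-\frac i2\langle q\log|q|\rangle\Big),\qquad q(e)=-3B(e,e). \tag{25}$$

*(i) The sectional curvature of a fixed tangent plane converges in law to the Cauchy distribution with*

$$\text{median}\ \ \frac{\log(2+\sqrt3)}{3\sqrt3}-\frac13\approx-0.080,\qquad\text{half-width}\ \ \frac{\pi}{3\sqrt3}\approx0.605. \tag{26}$$

*(ii) Let $F$ be its distribution function. On a fixed equatorial cross-section, the fraction of the round area on which the Gaussian curvature is at most $\kappa$ converges in probability to $F(\kappa)$.*

*(iii) The horizon of $p_1$ exists with probability tending to one, $NM_1\to3\pi/4$ in probability, and jointly in law*

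$$\frac{4M_1^2K(n)-1}{M_1^2}\to-\frac14T(n,n),\qquad\frac1{M_1^4}\Big(1-\frac{A}{16\pi M_1^2}\Big)\to\frac{\operatorname{tr}T^2}{6720}. \tag{27}$$

We begin with (25). Both $1/|x-p|$ and its gradient are integrable in $p$. The law of large numbers gives $\omega(x)\to1$ and $\nabla\omega(x)\to0$ in probability, so by (5) it suffices to treat $T_N$.

A puncture at distance $d$ in the direction $e$ contributes $wq(e)$ to $\operatorname{tr}BT_N$, where $w=2a(1-d^2/4)/d^3$. The direction is uniform and independent of $w$. By (1),

$$N\,\mathbb P(w>\lambda)\le\frac1{2\lambda},\qquad N\,\mathbb P(w>\lambda)\to\frac1{2\lambda}.$$

The function $\Psi(\lambda)=\langle e^{i\lambda q}-1\rangle$ is bounded and continuous, and it is $O(\lambda^2)$ because $\langle q\rangle=0$. The first relation shows that the ranges $w<\lambda_0$ and $w>\lambda_1$ contribute only $O(\lambda_0+1/\lambda_1)$ to $N\mathbb E\Psi(w)$. The second then gives

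$$\mathbb E\,e^{i\operatorname{tr}BT_N}=(1+\mathbb E\Psi(w))^N\to\exp\int_0^\infty\Psi(\lambda)\frac{d\lambda}{2\lambda^2}.$$

Now (25) follows from $\langle q\rangle=0$, Lévy's continuity theorem, and the integral

$$\int_0^\infty\left(e^{i\lambda q}-1-iq\sin\lambda\right)\frac{d\lambda}{\lambda^2}=-\frac\pi2|q|-iq\log|q| .$$

Since the scalar curvature vanishes, a plane with unit normal $\nu$ has sectional curvature $-\mathrm{Ric}(\nu,\nu)$. Its limiting characteristic function at $t$ is (25) with $q=t(3\zeta^2-1)$, where $\zeta=e\cdot\nu$. Direct integration, by parts in the second case, gives

$$\int_0^1|3\zeta^2-1|\,d\zeta=\frac4{3\sqrt3},\qquad\int_0^1(3\zeta^2-1)\log|3\zeta^2-1|\,d\zeta=\frac23-\frac{2\log(2+\sqrt3)}{3\sqrt3}.$$

This proves (i).

An equator is umbilic for $g$, with principal curvature $2\omega^{-3}\partial_n\omega$. At each point this tends to zero in probability, so by the Gauss equation the Gaussian curvature has the limit law (26).

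Moreover the limits at two distinct points are independent. Let $Z$ and $Z'$ be the contributions of one puncture to $\operatorname{tr}BT_N(x)$ and $\operatorname{tr}B'T_N(x')$. The puncture is at least $|x-x'|/2$ away from one of the two points, so one of $Z,Z'$ is always $O(1/N)$. Both tend to zero in probability. It follows that $\mathbb E|(e^{iZ}-1)(e^{iZ'}-1)|=o(1/N)$, and the joint characteristic function factorizes in the limit. By dominated convergence, the area fraction in (ii) has first moment tending to $F(\kappa)$ and second moment tending to $F(\kappa)^2$. This proves (ii).

For (iii) we condition on $p_1$. The arguments above, applied to the other $N-1$ punctures, give $\omega_1\to1$ in probability and $E\to T$ in law, with $E$ as in (12). Fix a small $\beta>0$. Except with probability $O(\beta^3)$, all the distances $d_j$ exceed $\beta N^{-1/3}$. Then (11) shows that Theorem 3 applies for large $N$, say with $r_0=\frac12$. By (10), the multipoles with $l\ge3$, together with their weights in (13), sum to at most

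$$C\sum_j\mu_j|y_j|^3\le Ca^4\sum_jd_j^{-4}.$$

Here we used (4) and $|\bar z|^3\le\sum_j\mu_j|z_j|^3$. Restricted to $d_j>\beta N^{-1/3}$, the last sum has expectation at most $CN^{4/3}/\beta$. So in probability the higher multipoles are $O(N^{-8/3})$, and $\epsilon=O(N^{-2})$. Only $l=2$ survives in (13) and (14), with the coefficients $4$ and $2/7$. Inserting (12) and $\langle E(n,n)^2\rangle=\frac2{15}\operatorname{tr}E^2$ gives (27). ∎

Thus about 54 per cent of a cross-section of a large random lattice is negatively curved, although its metric converges in measure to that of the unit sphere. To compare with the plots in [6], note that the curvature scalar shown there is twice the Gaussian curvature.

## 7 Concluding remarks

A large random lattice has, with high probability, exactly $N$ black holes. There is no minimal surface at any scale between their horizons and the universe as a whole. The same random matrix governs the curvature between the black holes and, through (12), their departure from Schwarzschild.

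Some things remain undone. The bound (8) and the moments (9) are explicit for every $N$, but we have not computed the thresholds in Theorems 3–5, so they do not certify a given example with $N=120$. The exponent $1/7$ in (18) is unlikely to be optimal. Nor have we determined the constant in (24). Heuristically, two equal black holes share a horizon when their separation is below about $1.53$ times the bare mass $2a$ of either (see the references in [11]). This suggests $1-\mathbb P(\mathcal E_N)\approx\frac{9\pi^2}{64}(1.53)^3/N\approx5/N$. At $N=120$ that is four per cent, close to the three cases in a hundred found in [6] with a different criterion. Finally, all our results concern the initial data, and say nothing about how long the black holes remain distinct under time evolution.
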